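# Semicontinuity of the mod 2 spectrum by restriction of a Hermitian form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodzik, Némethi and Ranicki proved three semicontinuity theorems for the mod 2 spectrum, using link cobordisms and a higher-dimensional Murasugi–Kawauchi inequality. We give a shorter proof of all three, under weaker hypotheses. A flow exhibits the smaller Seifert forms as a pullback of the larger one. Semicontinuity then follows because the positive index of a Hermitian form cannot increase under pullback.

## 1. Introduction

Fix $n\ge1$. An isolated singularity $f:(\mathbb C^{n+1},0)\to(\mathbb C,0)$ has a Hodge spectrum, which is a finite multiset in $(0,n+1)$. For a polynomial $P:\mathbb C^{n+1}\to\mathbb C$, the words spectrum and monodromy refer to those at infinity. In either case put, for $\alpha\in\mathbb R$,

$$\nu_\alpha=\text{number of spectral numbers in }(\alpha,\alpha+1)+2\mathbb Z .$$

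Call $\alpha$ *admissible* if the monodromy has no Jordan block of size at least 2 with eigenvalue $e^{2\pi i\alpha}$. In particular, $\alpha$ is admissible if $e^{2\pi i\alpha}$ is not an eigenvalue.

For polynomials we use the following condition, whose terms are recalled in §3 and §5.

> **(T)** The Seifert form at infinity is nondegenerate, and its spectrum is the mod 2 reduction of the Hodge spectrum at infinity.

This is condition (S3) in the definition of a *spectrally tame* polynomial [BNR, §3.2], together with the nondegeneracy that (S3) presupposes. So every spectrally tame polynomial satisfies (T).

**Theorem.**

**(A)** *Let $f_t$ be holomorphic functions on a neighbourhood of $0\in\mathbb C^{n+1}$, with $f_t\to f_0$ locally uniformly as $t\to0$. Suppose that $f_0^{-1}(0)$ has an isolated singularity at $0$, and fix a small Milnor ball $B_0$. For small $t$, let $x_1,\dots,x_k$ be the singular points of $f_t^{-1}(0)\cap B_0$. Then, for every $\alpha$ admissible for $f_0$,*

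$$\sum_j\nu_\alpha(f_t,x_j)\le\nu_\alpha(f_0,0).$$

**(B)** *Let $P_t$ be polynomials satisfying (T), with $P_t\to P_0$ locally uniformly. Then, for small $t$ and every $\alpha$ admissible for $P_t$,*

$$\nu_\alpha(P_0)\le\nu_\alpha(P_t).$$

**(C)** *Let $P$ satisfy (T), and let $x_1,\dots,x_k$ be distinct isolated singular points of a fibre $P^{-1}(c)$. Then, for every $\alpha$ admissible for $P$,*

$$\sum_j\nu_\alpha(P-c,x_j)\le\nu_\alpha(P).$$

*With $(\alpha,\alpha+1]$ or $[\alpha,\alpha+1)$ in place of $(\alpha,\alpha+1)$, all three inequalities hold for every real $\alpha$.*

The last sentence follows from the rest by replacing $\alpha$ with $\alpha\pm\varepsilon$.

### Previous results

Semicontinuity of the unreduced spectrum was conjectured by Arnold. Varchenko [Va] proved it for open unit intervals and lower-weight deformations of quasihomogeneous germs. Steenbrink [St] proved it for half-open unit intervals and arbitrary deformations. Némethi and Sabbah [NS] proved the analogue at infinity. These proofs use Hodge theory in families.

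Topological proofs of the mod 2 statements were given by Borodzik and Némethi for $n=1$ [BN2], and by Borodzik, Némethi and Ranicki for all $n$ [BNR]. The latter is the simplest earlier proof I know.

Theorems 4.1.1, 4.2.1 and 4.3.1 of [BNR] correspond to (A), (B) and (C). They assume that $\alpha\in[0,1]$ and that $e^{2\pi i\alpha}$ is not an eigenvalue. They count the spectral numbers, reduced into $(0,2]$, that lie in $(\alpha,\alpha+1)$ or outside $[\alpha,\alpha+1]$. The first count is $\nu_\alpha$. The second is $\nu_{\alpha+1}$ if $\alpha>0$, and the count for $(1,2]$ if $\alpha=0$. So our theorem contains all three.

### What is new

The main contribution is the proof. In [BNR] the local Milnor balls are joined by tubes to form a cobordism of links. A Murasugi–Kawauchi inequality, proved by Poincaré duality, bounds the change of signature by nullities and Betti numbers. These must then be computed, including the middle Betti number of an auxiliary closed manifold. Lemma 1 below replaces all of these steps.

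The proof also allows $e^{2\pi i\alpha}$ to be a semisimple eigenvalue, and it does not use the vanishing condition (S1) of [BNR].

The ingredients are classical. The vector field is Milnor's [Mi, §5], used at infinity in [NZ]. Pushing chains off a hypersurface is Levine's device [Le], and it also appears in [BNR]. That adjacency embeds Milnor lattices is well known from the theory of distinguished bases [AGV], which we do not need. Lemma 2 is a version of the signature formulas of [BN1, BN2], and we prove it directly.

The only Hodge-theoretic input is Némethi's theorem, stated in §3 and also assumed in [BNR]. It concerns a single germ and only translates the Hodge spectrum into topology. The inequalities for the spectra of Seifert forms are proved without it.

## 2. The flow lemma

All balls are closed round balls in $\mathbb C^{n+1}$, and homology has real coefficients.

The linking number of two disjoint $n$-cycles in a sphere $\partial B$ is the intersection number of chains bounding them in $B$. A cooriented real hypersurface $\Sigma\subset\partial B$, not necessarily compact, has the *Seifert form*

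$$S(a,b)=\operatorname{lk}(a,b^+),\qquad a,b\in H_n(\Sigma),$$

where $b^+$ is $b$ pushed slightly off $\Sigma$ in the positive direction.

A *ray* is a smooth embedding $\gamma:(0,\infty)\to\mathbb C$ with $|\gamma(u)|\to\infty$ as $u\to\infty$. We identify it with its image and coorient it by $i\gamma'$. A smooth complex-valued function $g$ is *outward on $\partial B$ along $\gamma$* if, whenever $z\in\partial B$ and $g(z)=\gamma(u)$, some vector $v$ pointing strictly out of $B$ at $z$ satisfies $dg_z(v)=\gamma'(u)$.

**Lemma 1.** *Let $B_1,\dots,B_k$ be disjoint balls in the interior of a ball $B_0$, and put $W=B_0\setminus\bigcup_{j\ge1}\operatorname{int}B_j$. Let $\gamma$ be a ray and $g$ a smooth complex-valued function near $W$. Suppose that*

1. *$g$ is a submersion at every point of $\Omega=W\cap g^{-1}(\gamma)$;*
2. *$g$ is outward along $\gamma$ on each of $\partial B_0,\dots,\partial B_k$.*

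*Let $S_j$ be the Seifert form of $\Sigma_j=\Omega\cap\partial B_j$. Then $S_1\oplus\dots\oplus S_k$ is the pullback of $S_0$ under a linear map.*

*Proof.* By (1), $\Omega$ is a cooriented real hypersurface, and the function $u=\gamma^{-1}\circ g$ has no critical point on it. The vectors given by (2) are tangent to $\Omega$ and transverse to the spheres. So $\Omega$ meets $\partial W$ transversally, and $\partial\Omega=\Sigma_0\sqcup\dots\sqcup\Sigma_k$.

A partition of unity gives a vector field $v$ on $\Omega$ with $du(v)=1$ that points out of $B_j$ along $\Sigma_j$ for every $j$. Thus $v$ enters $\Omega$ along $\Sigma_1,\dots,\Sigma_k$ and leaves it along $\Sigma_0$.

The forward trajectory of a point $z$ stays in the compact set $\{u\ge u(z)\}$, on which $u$ is bounded. It therefore ends in finite time, at a point $\varphi(z)\in\Sigma_0$. The arrival time is continuous because $v$ is transverse to $\Sigma_0$. So each $n$-cycle $a$ in $\Sigma_i$, $i\ge1$, sweeps out a chain $T_a$ in $\Omega$ with

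$$\partial T_a=\varphi(a)-a .$$

Let $b$ be an $n$-cycle in $\Sigma_j$, $j\ge1$. Push $T_b$ off $\Omega$ in the positive direction, using a vector field tangent to $\partial W$. This gives a chain $T_b^+$ in $W\setminus\Omega$ with boundary $\varphi(b)^+-b^+$.

Let $C\subset B_i$ and $C'\subset B_j$ be the cones on $a$ and $b^+$ from the centres of these balls. The chains $C+T_a$ and $C'+T_b^+$ in $B_0$ have boundaries $\varphi(a)$ and $\varphi(b)^+$. They are disjoint if $i\ne j$, and they meet only at the centre of $B_i$ if $i=j$. Hence

$$S_0(\varphi(a),\varphi(b))=C\cdot C'=\begin{cases}S_i(a,b),&i=j,\\0,&i\ne j.\end{cases}\qquad\square$$

## 3. Spectral numbers as a positive index

Let $S$ be a nondegenerate real Seifert form on a finite-dimensional space. Extend it bilinearly to the complexification $V$, and define the sesquilinear form

$$L(a,b)=\epsilon\, i^{\,n+1}S(\bar b,a),$$

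where $\epsilon=\pm1$ is the $1\times1$ Seifert matrix of $z_0^2+\dots+z_n^2$. Define $h:V\to V$ by

$$L(a,b)=\overline{L(b,ha)}.\tag{3.1}$$

Applying (3.1) twice shows that $h$ preserves $L$.

If $\Sigma$ is the fibre of a Milnor fibration, then $h$ is its monodromy. Indeed, (3.1) says $S(b,a)=(-1)^{n+1}S(ha,b)$, which is the identity obtained by carrying $a^+$ once around the fibration. We assume that all eigenvalues of $h$ have modulus 1. For germs and for polynomials this holds by the monodromy theorem.

### The spectrum of $S$

The generalized eigenspaces of the isometry $h$ are mutually orthogonal. On the one with eigenvalue $\lambda$, put $N=h-\lambda$. Then

$$L(a,Nb)=L(-\bar\lambda h^{-1}Na,b).\tag{3.2}$$

Let $m$ be minimal with $N^m=0$. By polarization there is a vector $e$ with $L(N^{m-1}e,e)\ne0$. By (3.2),

$$L(N^pe,N^qe)=0\ \text{ if }p+q\ge m,\qquad L(N^pe,N^qe)\ne0\ \text{ if }p+q=m-1.\tag{3.3}$$

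So $L$ is nondegenerate on the Jordan block $U=\langle e,Ne,\dots,N^{m-1}e\rangle$. By (3.1) its left and right orthogonal complements coincide, and they are $h$-invariant. By induction, $V$ is an orthogonal sum of such blocks.

To each block attach a real number $s$ with $e^{2\pi is}=\lambda$, as follows.

- If $m$ is even, take any such $s$.
- If $m=2r+1$, put $w=N^re$. By (3.1) and (3.3), $L(w,w)=\lambda\overline{L(w,w)}\ne0$. Choose $s$ with $L(w,w)\in e^{\pi is}\,\mathbb R_{>0}$.

The *spectrum of $S$* is the multiset in $\mathbb R/2\mathbb Z$ to which each block contributes

$$s,\ s+1,\ \dots,\ s+m-1 .$$

This is the spectrum of the Hermitian variation structure of $S$, as used in [BN1, BN2, BNR]. To compare notations, the blocks are written $\mathcal W^m_\lambda(u)$ there, with $u=\pm1$. Let $m$ be odd and $\lambda=e^{2\pi i\beta}$ with $0\le\beta<1$. The matrices in [BN1, §2.2] show that $L(w,w)$ is a positive multiple of $\pm u\,e^{\pi i\beta}$, with a sign depending only on $n$. We have fixed the overall sign so that the quadratic singularity has spectral number $(n+1)/2$. The other sign would shift every spectrum by 1 and would not affect the theorem.

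**Némethi's theorem** ([Ne, Theorems 6.1 and 6.5]; see also [BH, Theorem 4.4]). *For an isolated hypersurface singularity, the spectrum of the Seifert form of the Milnor fibre is the mod 2 reduction of the Hodge spectrum.*

The Seifert form of a Milnor fibre is unimodular [AGV], so its spectrum is defined.

### The index formula

Let $\nu_\alpha(S)$ count the spectral numbers of $S$ in $(\alpha,\alpha+1)+2\mathbb Z$. Equivalently, it counts those $x$ with $\sin\pi(x-\alpha)>0$. Let $p_\alpha(S)$ be the largest dimension of a subspace on which the Hermitian form

$$Q_\alpha(a,a)=\operatorname{Im}\big(e^{-\pi i\alpha}L(a,a)\big)$$

is positive definite.

**Lemma 2.** *We have $\nu_\alpha(S)\le p_\alpha(S)$, with equality if $\alpha$ is admissible for $h$.*

*Proof.* Both sides are additive, so consider a single block $U$. By (3.1),

$$Q_\alpha(a,b)=\frac{e^{-\pi i\alpha}}{2i}\;\overline{L\big(b,(h-e^{2\pi i\alpha})a\big)}.$$

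Suppose $e^{2\pi i\alpha}=\lambda$. Then $\nu_\alpha=0\le p_\alpha$. If $\alpha$ is admissible, then $m=1$, so $Q_\alpha=0$ and equality holds.

Suppose $e^{2\pi i\alpha}\ne\lambda$. Then $Q_\alpha$ is nondegenerate. By (3.3), the subspace $I=N^{\lceil m/2\rceil}U$ is isotropic, of dimension $r=\lfloor m/2\rfloor$. So $Q_\alpha$ is the sum of $r$ hyperbolic planes and the induced form on $I^\perp/I$.

If $m$ is even, this gives $p_\alpha=r$. If $m$ is odd, then $I^\perp/I$ is spanned by $w$, and $Q_\alpha(w,w)$ has the sign of $\sin\pi(s-\alpha)$. So $p_\alpha=r+1$ if that sign is positive, and $p_\alpha=r$ otherwise.

In each case $p_\alpha$ is the number of positive terms in the alternating sequence $\sin\pi(s+j-\alpha)$, $0\le j<m$. That number is $\nu_\alpha$. $\square$

**Corollary 3.** *In Lemma 1, suppose that $S_0,\dots,S_k$ satisfy the assumptions of this section. If $\alpha$ is admissible for $S_0$, then*

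$$\sum_{j\ge1}\nu_\alpha(S_j)\ \le\ \sum_{j\ge1}p_\alpha(S_j)\ \le\ p_\alpha(S_0)\ =\ \nu_\alpha(S_0).$$

*Proof.* The outer relations are Lemma 2. The complexification of the map in Lemma 1 preserves $Q_\alpha$. It therefore sends any positive definite subspace injectively onto a positive definite subspace, which gives the middle inequality. $\square$

It remains to choose the balls, the function and the ray in each of the three cases.

## 4. Germs

Outwardness comes from an argument of Milnor [Mi, §§4–5], adapted to infinity in [NZ]. Write $\langle v,z\rangle=\sum v_i\bar z_i$.

**Lemma 4.** *There is a vector $v$ with $df_z(v)=f(z)$ and $\operatorname{Re}\langle v,z\rangle>0$ in each of the following cases:*

- *(a) $f$ is a holomorphic germ with $f(0)=0$, $|z|$ is sufficiently small, and $f(z)\ne0$;*
- *(b) $f$ is a polynomial, and both $|z|$ and $|f(z)|$ are sufficiently large.*

*Proof.* If the complex linear forms $df_z/f(z)$ and $\langle\cdot,z\rangle$ are independent, choose $v$ on which both equal 1. Otherwise $df_z/f(z)=\kappa\langle\cdot,z\rangle$ for some $\kappa\in\mathbb C$, and $v=z/(\kappa|z|^2)$ works if $\operatorname{Re}\kappa>0$.

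The remaining points, where $\operatorname{Re}\kappa\le0$, form a semianalytic set, which is semialgebraic in case (b). If the lemma fails, the curve selection lemma gives an arc in this set with

$$z(\tau)=a\tau^p+\cdots,\qquad f(z(\tau))=b\tau^q+\cdots\qquad(\tau\to0^+,\ a\neq0,\ b\ne0).$$

In case (a), $p,q>0$. In case (b), where curve selection is applied in the coordinates $(z/|z|^2,1/f(z))$, we have $p,q<0$. Along the arc,

$$\kappa=\frac{(f\circ z)'/(f\circ z)}{\langle z',z\rangle}\sim\frac{q}{p\,|a|^2\,\tau^{2p}}.$$

So $\operatorname{Re}\kappa>0$ for small $\tau$, a contradiction. $\square$

We take Milnor balls $B$ small enough that (a) holds on $B$, the centre is the only critical point in $B$, and $f^{-1}(0)$ is transverse to $\partial B$. Then $f$ is outward on $\partial B$ along every ray $\gamma=e^{i\theta}(0,\infty)$, and $\partial B\cap f^{-1}(\gamma)$ is a Milnor fibre.

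**Proof of (A).** Choose a smooth function $\chi$ equal to 1 near $\frac12B_0$ and to 0 near $\partial B_0$, and put

$$g=f_0+\chi\,(f_t-f_0).$$

As $t\to0$, both $f_t$ and $g$ tend to $f_0$ in $C^1(B_0)$. So for small $t$ both are submersions on the compact shell $B_0\setminus\operatorname{int}\frac12B_0$. Their critical sets in $B_0$ then coincide. This common set is a compact analytic subset of $\operatorname{int}\frac12B_0$, hence finite.

Choose a ray $\gamma=e^{i\theta}(0,\infty)$ that misses the critical values, and disjoint Milnor balls $B_j\subset\frac12B_0$ for $f_t$ at the points $x_j$. We have $g=f_0$ near $\partial B_0$ and $g=f_t$ near the other spheres. So the hypotheses of Lemma 1 hold, and $\Sigma_0,\dots,\Sigma_k$ are the respective Milnor fibres. Corollary 3 and Némethi's theorem give (A). $\square$

## 5. Polynomials

Let $B(R)$ be the ball of radius $R$ about the origin. We use the following standard fact.

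> For a nonconstant polynomial $P$ there is a finite set $\Lambda_P\subset\mathbb C$, containing the critical values, with this property: if $K\subset\mathbb C\setminus\Lambda_P$ is compact, then $P|_{\partial B(R)}$ is a submersion over $K$ for all large $R$.

One can take the critical values together with the asymptotic critical values. See [JK] for finiteness and [DRT, Corollary 5.8] for transversality.

Take $\rho$ large, with $\Lambda_P\subset\{|w|<\rho\}$, and then take $R$ large. The *Seifert form at infinity* is the Seifert form of

$$\partial B(R)\cap P^{-1}\big(e^{i\theta}(\rho,\infty)\big).$$

This hypersurface is the interior of the Seifert surface used in [BNR, §3.2].

We recall why it has the expected properties. By Lemma 4(b) and the fact above, $\arg P$ is a submersion on $\partial B(R)\cap\{|P|\ge\rho\}$ and on its boundary. By Ehresmann's theorem it is a fibration, and the Seifert form does not depend on $\theta$ or on the large parameters. Lemma 4(b) and a partition of unity also give a vector field on $B(R)\cap\{|P|\ge\rho\}$ with $dP(v)=P$ that points outward on the sphere. Its flow identifies the fibration of $P$ over $\{|w|=\rho\}$ with the one on the sphere. So $h$ is the monodromy at infinity.

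We need one observation about changing a ray.

**Collars.** Suppose $g|_{\partial B}$ is a submersion over a compact arc. Then $g$ is outward along that arc, since any outward vector can be corrected by a vector tangent to $\partial B$. Moreover, the preimage of the arc in $\partial B$ is a product. So adding or deleting such an arc at the start of a ray only adds or deletes a collar, and does not change the Seifert form.

Together with Lemma 4(b), this gives:

> $(*)$ Suppose the closure of a ray $\gamma$ avoids $\Lambda_P$ and consists of a compact smooth arc followed by a radial half-line. Then for all large $R$, $P$ is outward on $\partial B(R)$ along $\gamma$, and the Seifert form of $\partial B(R)\cap P^{-1}(\gamma)$ is the Seifert form at infinity.

**Proof of (B).** Fix $\rho$ and $R$ as above for $P_0$, and put $B_1=B(R)$. Choose a smooth function $\chi$ equal to 0 near $B_1$ and to 1 on $\{|z|\ge R+1\}$. Put

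$$g=P_0+\chi\,(P_t-P_0).$$

The polynomial $P_0$ is a submersion wherever $|P_0|\ge\rho$. By compactness, for small $t$ the function $g$ is a submersion at all points of the shell $R\le|z|\le R+1$ where $|g|\ge\rho$.

Fix such a $t$. Choose a ray $\gamma=e^{i\theta}(\rho,\infty)$ whose closure misses $\Lambda_{P_t}$. Let $B_0=B(R')$, where $R'>R+1$ is large enough for $(*)$ to hold for $P_t$. The hypotheses of Lemma 1 then hold, and $S_1$ and $S_0$ are the Seifert forms at infinity of $P_0$ and $P_t$. Corollary 3 and (T) give (B). $\square$

**Proof of (C).** Take $g=P$. Choose a ray $\gamma$ in $\mathbb C\setminus(\Lambda_P\cup\{c\})$ that starts as $\gamma(u)=c+u$ and is eventually radial. It meets a small disc about $c$ only in this initial segment. Choose disjoint Milnor balls $B_j$ at the points $x_j$ that $P$ maps into this disc. Then $P$ is outward on $\partial B_j$ along $\gamma$, and $\Sigma_j$ is the Milnor fibre at $x_j$.

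Each $P|_{\partial B_j}$ is a submersion over a neighbourhood of $c$. So we may delete a short initial arc of $\gamma$ without changing the forms $S_j$. The closure of the shortened ray avoids $\Lambda_P$. Hence $(*)$ provides a large ball $B_0$ for which the hypotheses of Lemma 1 hold and $S_0$ is the Seifert form at infinity. Corollary 3, Némethi's theorem and (T) give (C). $\square$

## 6. A remark on the weaker hypothesis

If $f_0$ has semisimple monodromy, for instance if it is quasihomogeneous, then (A) holds for every real $\alpha$ and every deformation. This is not a formal consequence of the half-open inequalities.

For example, $x^3+y^3+z^3$ has spectrum

$$1,\ \tfrac43,\tfrac43,\tfrac43,\ \tfrac53,\tfrac53,\tfrac53,\ 2 .$$

The combined spectrum of a configuration $3A_2+A_1$ is obtained from this list by replacing the pair $1,2$ with the single number $\frac32$. Every half-open unit interval containing $\frac32$ contains $1$ or $2$, so the configuration satisfies all the half-open inequalities. However, (A) with $\alpha=1$ would require $7\le6$. This recovers the classical fact that the configuration does not occur on a nearby fibre.
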